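# Bicycle monodromy of Jordan curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menzin's conjecture of 1906 asserts that a bicycle of length $\ell$ has hyperbolic monodromy along every simple closed plane curve enclosing an area greater than $\pi\ell^2$. We show that this is true for star-shaped curves and false in general, and that the sharp constant for arbitrary simple closed curves is $2\pi\ell^2$. In the hyperbolic plane the sharp constant is $2\pi\sinh^2\ell$. The proofs treat bicycle motion as a Lawson transformation, given by a connection whose curvature is a mixed area.

**MSC 2020.** *53A04*, *53A17*, 53A31, 34B30

**Keywords.** bicycle monodromy; Prytz planimeter; Menzin's conjecture; mixed area; conserved quantity; Lawson transformation; Hill's equation.

## 1. Introduction

A bicycle, or a Prytz planimeter, is a segment of length $\ell$ whose front end follows a given curve while its rear end moves in the direction of the segment. If the curve is closed, the final direction of the segment depends on the initial one by a Möbius transformation, the *monodromy*, see Foote [7]. A hyperbolic monodromy yields an attracting closed rear track, whereas an elliptic one leaves no direction fixed. Menzin [11] inferred from experiments that the first case occurs whenever the front track bounds a region of area $A>\pi\ell^2$, as it does for circles.

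This conjecture was proved for parallelograms in [7] and for convex curves by Levi and Tabachnikov [10]. Spherical and hyperbolic versions, again under convexity assumptions, are due to Howe, Pancia and Zakharevich [9]. The history is surveyed in [8], and further criteria for hyperbolicity are given in [1]. To our knowledge, the conjecture has remained open for non-convex curves.

Our main result settles this case. The monodromy has a natural lift $M\in{\rm SL}(2,\mathbb R)$, and every Jordan curve satisfies
$$
\tfrac12\operatorname{tr}M<\cos\big(\tfrac12\min\{A/\ell^2,\,2\pi\}\big),
$$
see Thm 3.4. This bound is optimal for every value of $A$, see Thm 4.3. Thus the monodromy is hyperbolic if $A\ge2\pi\ell^2$, while every smaller area is enclosed by a smooth Jordan curve with elliptic monodromy. In particular, Menzin's conjecture is false, see Cor 4.4. It does hold, with its original constant, for all star-shaped curves, see Thm 5.2. The sharp bound is obtained for the Euclidean and hyperbolic planes simultaneously; we do not treat the sphere.

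The method has a parallel in the work of Burstall, Hertrich-Jeromin and Rossman [4]. They describe a linear Weingarten net by two light cone lifts whose mixed area, a bivector, vanishes. Such a pair carries a loop of flat connections, and the vectors that define the ambient space form extend to parallel sections which are linear in the loop parameter. Trivializing a connection then moves the net into another space form: this is their Lawson transformation. Our connection can be written in the same form, using the light cone lift of the plane, paired with itself. The parallel section persists, and the mixed area, which no longer vanishes, becomes the curvature of the connection. Enlarging a curve therefore multiplies its monodromy by small rotations, all in the same sense, about points of its Lawson transform, see Lemma 2.3. This gives the bound. To approach it, we use spirals to make the centres of all these rotations nearly coincide.

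The resulting connection is known in other forms. It appears, with its curvature, in [7]. Its description by rolling a hyperbolic plane is used in [1; 2], and the relation between bicycles and Darboux transformations of curves is discussed in [2; 3; 5]. The monotonicity argument of Sect 3 is of the kind familiar from Sturm's oscillation theory.

## 2. Bicycle motion and the Lawson transformation of curves

Fix $K\le0$ and a non-zero vector $\mathfrak q\in\mathbb R^{3,1}$ with $(\mathfrak q,\mathfrak q)=-K$. A connected component $\mathfrak Q^2$ of
$$
\{\sigma\in\mathbb R^{3,1}\mid(\sigma,\sigma)=0,\ (\sigma,\mathfrak q)=-1\}
$$
is a Euclidean or hyperbolic plane of curvature $K$, with tangent planes $\langle\sigma,\mathfrak q\rangle^\perp$. We orient it, and write $\sigma$ for its inclusion, $D$ for its Levi-Civita connection and $dA$ for its area form. Let $\operatorname{sn}$ solve $\operatorname{sn}''+K\operatorname{sn}=0$ with $\operatorname{sn}(0)=0$ and $\operatorname{sn}'(0)=1$. For $\ell>0$ put
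$$
\lambda:=\frac{\operatorname{sn}'(\ell)}{\operatorname{sn}(\ell)}
\quad\text{and}\quad
\nu:=\lambda^2+K=\frac1{\operatorname{sn}^2(\ell)} .
$$
The *normalized area* $a$ of a closed path is $\nu$ times its signed area. In the Euclidean plane, $a=A/\ell^2$.

A bicycle with front track $c$ is given by a unit vector field $r$ along $c$, its rear end being $\exp_c(\ell r)$. By the Jacobi equation, the rear end moves in the direction of the segment if and only if
$$
Dr=-\lambda\,\{d\sigma-(r,d\sigma)\,r\}\quad\text{along }c. \tag{2.1}
$$

We write the linearization of this equation in the formalism of [4, Sects 3, 4]. With $(x\wedge y)z=(x,z)y-(y,z)x$, consider the metric connections
$$
\nabla^t:=d+t\,\sigma\wedge d\sigma
$$
on $\mathfrak Q^2\times\mathbb R^{3,1}$. The values of $\sigma\wedge d\sigma$ at a point commute. Hence, for an oriented orthonormal tangent frame $(e_1,e_2)$, the curvature of $\nabla^t$ is
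$$
t\,d(\sigma\wedge d\sigma)=2t\,(e_1\wedge e_2)\,dA, \tag{2.2}
$$
a multiple of the mixed area of $\sigma$ with itself. Moreover, $\mathfrak q(t):=\mathfrak q+t\sigma$ is parallel, with $(\mathfrak q(t),\mathfrak q(t))=-K-2t$. Trivializing $\nabla^t$ along a curve thus carries the curve into a space form of curvature $K+2t$.

We choose $t=-\nu/2$, so that this curvature is $-\lambda^2$. The bundle $\mathfrak q(t)^\perp$ is then spanned by $e_1,e_2$ and the timelike unit vector $e_0:=\lambda\sigma+\mathfrak q(t)/\lambda$. For tangent fields $r$,
$$
\nabla^te_0=\lambda\,d\sigma
\quad\text{and}\quad
\nabla^tr=Dr+\lambda(r,d\sigma)\,e_0 .
$$
Consequently (2.1) says that the null line $\langle e_0+r\rangle$ is parallel.

For computations we pass to $\mathfrak{sl}(2,\mathbb R)$, with inner product $(X,Y)=2\operatorname{tr}XY$ and orthonormal basis
$$
E_0=\tfrac12\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
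E_1=\tfrac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
E_2=\tfrac12\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
Let $\mathcal H$ be the sheet of $\{(X,X)=-1\}$ through $E_0$. Write $d\sigma=\omega_1e_1+\omega_2e_2$ and $De_1=\omega_0e_2$ for a global frame. The identification $(e_0,e_1,e_2)\mapsto(E_0,-E_2,E_1)$ turns $\nabla^t$ into $d+\operatorname{ad}\Omega$, where, by (2.2),
$$
\Omega=E_0\omega_0+\lambda E_1\omega_1+\lambda E_2\omega_2
\quad\text{satisfies}\quad
d\Omega+\Omega\wedge\Omega=-\nu E_0\,dA . \tag{2.3}
$$

If $\psi=|\psi|(\cos\frac\varphi2,\sin\frac\varphi2)\in\mathbb R^2$, then $E_0,E_1,E_2$ act on $\varphi$ as the vector fields $1,-\sin\varphi,\cos\varphi$. Thus $d\psi=-\Omega\psi$ implies
$$
d\varphi=-\omega_0+\lambda(\sin\varphi\,\omega_1-\cos\varphi\,\omega_2), \tag{2.4}
$$
which is (2.1) for $r=\cos\varphi\,e_1+\sin\varphi\,e_2$.

**2.1 Def.** *For a Lipschitz path $c:[0,1]\to\mathfrak Q^2$ let $T$ solve $T'=-\Omega(c')T$ with $T(0)=1$. We call*
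$$X:=T^{-1}E_0T:[0,1]\to\mathcal H$$
*the Lawson transform of $c$. If $c$ is closed, then $M:=T(1)$ is its monodromy, and $\tau:=\frac12\operatorname{tr}M$.*

Note that $X$ has speed $\lambda|c'|$. The number $\tau$ does not depend on the base point or the orientation of $c$. Nor does it depend on the global frame, because $\mathfrak Q^2$ is simply connected. The monodromy is elliptic if $|\tau|<1$ and hyperbolic if $|\tau|>1$.

We fix geodesic polar coordinates $(\rho,\vartheta)$ about a point $o$ and use the frame that is parallel along rays, with $e_1=\partial_\rho$ on the ray $\vartheta=0$. Rotating it by $\vartheta$ gives the *polar frame*, in which the connection form is
$$
\lambda E_1\,d\rho+\{\operatorname{sn}'(\rho)E_0+\lambda\operatorname{sn}(\rho)E_2\}\,d\vartheta . \tag{2.5}
$$

We say that paths *converge* if they converge uniformly with a common Lipschitz bound. Their derivatives then converge weakly, and their transports $T$ are uniformly Lipschitz. Every uniform limit of these transports solves the integral equation of the limit path, whose solution is unique. The signed area is a line integral, so it converges too:

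**2.2 Lemma.** *Monodromy and normalized area are continuous under convergence of closed paths.*

Next let $c(s,u)$, $u\in[0,1]$, be a family of closed paths with a fixed base point, smooth apart from finitely many fixed break points in $u$. Put $Z:=T^{-1}(\partial_s+\Omega(\partial_sc))T$. Then $Z=0$ at $u=0$ and $Z=M^{-1}\partial_sM$ at $u=1$, while (2.3) gives $\partial_uZ=\nu\,dA(\partial_sc,\partial_uc)\,X$. Integration yields our basic formula:

**2.3 Lemma.** *With $j:=\nu\,dA(\partial_sc,\partial_uc)$,*
$$
M^{-1}\partial_sM=\int_0^1X\,j\,du
\quad\text{and}\quad
\partial_sa=\int_0^1j\,du . \tag{2.6}
$$

## 3. Expanding Jordan curves and their monodromy

Jordan curves will be smooth, regular and positively oriented unless stated otherwise. For a closed path let $\Delta(\varphi)$ be the total increment of the real solution of (2.4) with initial value $\varphi$. This function is $2\pi$-periodic, and $\varphi\mapsto\varphi+\Delta(\varphi)$ is an increasing diffeomorphism of $\mathbb R$. Moving the base point along a path conjugates it by an increasing map that commutes with the shift by $2\pi$. Comparisons of $\Delta$ with $0$ or $2\pi$ are therefore unaffected. If $\Delta(\varphi)=2\pi$, then $(\cos\frac\varphi2,\sin\frac\varphi2)$ is an eigenvector of $M$ with negative eigenvalue.

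**3.1 Def.** *A smooth family $(c_s)_{s\ge0}$ of closed curves is expanding if $c_0$ is constant and if, for $s>0$, $c_s$ is a Jordan curve on which $j>0$.*

We base the curves of such a family at the point $c_0$ by means of the path $s\mapsto c_s(0)$. Since $j=0$ on these tails, they do not contribute to (2.6). For $s>0$ it follows that
$$
M^{-1}\partial_sM=\xi_0E_0+\xi_1E_1+\xi_2E_2
\quad\text{with}\quad
\xi_0>\sqrt{\xi_1^2+\xi_2^2}.
$$
The corresponding vector field $\xi_0-\xi_1\sin\varphi+\xi_2\cos\varphi$ is positive, whence:

**3.2 Lemma.** *Along an expanding family, $\Delta_s(\varphi)$ is strictly increasing in $s$ for every $\varphi$.*

Now let $\Gamma$ be any Jordan curve, and identify $\mathfrak Q^2$ with $\mathbb C$ by polar coordinates. By the smooth Schoenflies theorem, there is a diffeomorphism $\Psi$ that maps the unit circle onto $\Gamma$ and is the identity outside a compact set. The family $c_s(u)=\Psi(se^{2\pi iu})$ is expanding, has $c_1=\Gamma$, and consists of circles of radius $s$ for large $s$.

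On such a circle, (2.4) reads $d\varphi=-\{\operatorname{sn}'(s)+\lambda\operatorname{sn}(s)\cos\varphi\}\,d\vartheta$ in the polar frame. For $s>\ell$ this has a constant solution, which gains $2\pi$ against the global frame. Thus $\Delta_s$ takes the value $2\pi$ for large $s$, while $\Delta_0=0$. By Lemma 3.2, the curve $\Gamma$ satisfies
$$
0<\min\Delta<2\pi .
$$
In particular $M\ne\pm1$, and three cases remain:

- If $\max\Delta<2\pi$, then $M$ has no real eigenvector.
- If $\max\Delta=2\pi$, then $M$ has a negative eigenvalue $m$. At the corresponding maximum, $m^{-2}=1+\Delta'=1$, so $m=-1$.
- If $\max\Delta>2\pi$, then $\Delta=2\pi$ at two or more points of a period. Thus $M\neq-1$ has two eigenlines with negative eigenvalues.

**3.3 Lemma.** *The monodromy of a Jordan curve is never $\pm1$. It is elliptic, parabolic with $\tau=-1$, or hyperbolic with $\tau<-1$, according as $\max\Delta$ is less than, equal to, or greater than $2\pi$.*

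Suppose that $\Gamma$ is not hyperbolic. By Lemmas 3.2 and 3.3, the curves $c_s$ are elliptic for $0<s<1$. Define a continuous function $\theta:[0,1]\to[0,2\pi]$ by $\tau=\cos\frac\theta2$, so that $\theta(0)=0$. For $0<s<1$ we may write
$$
M=\cos\tfrac\theta2+2\sin\tfrac\theta2\;Y
\quad\text{with}\quad (Y,Y)=-1 .
$$
Multiplying (2.6) by $M$ and taking the trace gives
$$
\partial_s\theta=-\int_0^1(Y,X)\,j\,du .
$$

By continuity $Y$ stays in one of the sheets $\pm\mathcal H$. This sheet must be $\mathcal H$, since otherwise $\theta$ would decrease from $0$. Hence $-(Y,X)\ge1$, with equality only where $X=Y$. As the Lawson transform $X$ is a regular curve, we obtain $\partial_s\theta>\partial_sa$. The normalized area of $\Gamma$ therefore satisfies $a<\theta(1)\le2\pi$, so that $\tau<\cos\frac a2$.

In the hyperbolic case we already know that $\tau<-1$. Together, these facts give:

**3.4 Thm.** *A Jordan curve of normalized area $a$ in the Euclidean or hyperbolic plane satisfies*
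$$
\tau<F(a):=\cos\big(\tfrac12\min\{a,2\pi\}\big). \tag{3.1}
$$
*In particular, its monodromy is hyperbolic if it encloses an area $A\ge2\pi\operatorname{sn}^2(\ell)$.*

The theorem extends to piecewise smooth Jordan curves without cusps, such as polygons. Rounding the corners gives $\tau\le F(a)$ by Lemma 2.2. Suppose that equality holds. As $F$ is of class $C^1$, varying a smooth arc in (2.6) shows that $(M-\tau,X)=4F'(a)$ along the arc. For $a<2\pi$ this forces $X$ to be constant, which is impossible. For $a\ge2\pi$ the vector $M-\tau$ is null and orthogonal to a timelike vector, so $M=-1$. Pushing the arc slightly outwards then makes $M$ elliptic by (2.6), contradicting $\tau\le F(a)=-1$.

Call a curve in the Euclidean plane *star-shaped* if it is a smooth polar graph $\rho=\rho(\vartheta)>0$ about some point. Its homothetic images form an expanding family, and scaling the curve by $s$ is equivalent to replacing $\ell$ by $\ell/s$. Lemmas 3.2 and 3.3 and Thm 3.4 therefore imply the following, cf the experiments on convex curves in [1]:

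**3.5 Cor.** *For a star-shaped curve there is a length $\ell_0>0$ such that the monodromy is hyperbolic for $\ell<\ell_0$, parabolic for $\ell=\ell_0$ and elliptic for $\ell>\ell_0$.*

## 4. Spiral wheels and the failure of Menzin's conjecture

To approach equality in (3.1), all the area should be placed near a single point of $\mathcal H$. Our curves will bound a wheel with many thin spokes, each ending in a small paddle far from the hub $o$. Each spoke spirals around its paddle and around an empty region near the hub. The transport along this spiral is nearly a half-turn of $\mathcal H$, which moves the paddle's centre of rotation back to the hub.

We design one spoke in the strip $S:=(0,\infty)\times(-\frac12,\frac12)$ of the $(\rho,\vartheta)$-plane, and call the line $\vartheta=0$ its *axis*. For $B\subset S$ put
$$
|B|:=\nu\int_B\operatorname{sn}(\rho)\,d\rho\,d\vartheta,\qquad
B^\pm:=\nu\int_Be^{\pm\lambda\rho}\operatorname{sn}(\rho)\,d\rho\,d\vartheta,
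$$
and, if $B$ is bounded,
$$
\xi_B:=\tfrac12\begin{pmatrix}0&-B^+\\B^-&0\end{pmatrix}.
$$
The Laplace transform of $\operatorname{sn}$ at $\lambda>\sqrt{-K}$ is $1/(\lambda^2+K)$, so that
$$
S^-=1 . \tag{4.1}
$$

Let $B\subset S$ be a closed topological disc whose boundary is piecewise smooth and meets the axis. Consider the loop that follows the axis from $(0,0)$ to a point of $\partial B$, runs once around $B$ in the positive sense, and returns. Map it into $\mathfrak Q^2$ by sending $(\rho,\vartheta)$ to the point with polar coordinates $(\rho,\delta\vartheta)$. The resulting monodromy $M_B(\delta)$ depends smoothly on $\delta$.

For $\delta=0$ the loop lies on a ray. There $T=\exp(-\lambda\rho E_1)$, so that $M_B(0)=1$ and
$$
X=\tfrac12\begin{pmatrix}0&-e^{\lambda\rho}\\e^{-\lambda\rho}&0\end{pmatrix},
\qquad j\,du=-\nu\operatorname{sn}(\rho)\,\vartheta\,d\rho .
$$
Green's theorem turns (2.6) into the following expansion:

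**4.1 Lemma.** *As $\delta\to0$, $\;M_B(\delta)=\exp(\delta\,\xi_B+O(\delta^2))$.*

Now fix a *paddle* $P=[R,R']\times[-\frac14,\frac14]$. Fix also a smooth closed topological disc $C\subset S$ that contains $P$ in its interior, is symmetric about the axis and meets the axis in a segment. For an integer $n\geq3$ set
$$
\delta:=\frac{2\pi}n
\quad\text{and}\quad
N:=\Big\lceil\frac{\pi}{\delta\sqrt{C^+C^-}}\Big\rceil .
$$

Let $\gamma:\mathbb R/\mathbb Z\to\partial C$ be a positive parametrization that starts at the first point of $\partial C$ on the axis. Let $\mathbf n$ be the inner unit normal of $\partial C$ in the $(\rho,\vartheta)$-plane; by symmetry, $\mathbf n(0)$ points along the axis. The *spoke* consists of three arcs:

1. the axis from $(0,0)$ to $\gamma(0)$;
2. the spiral $u\mapsto\gamma(u)+\varepsilon u\,\mathbf n(u)$, where $0\le u\le N$;
3. the axis from the end of the spiral to $(R,0)\in\partial P$.

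Let $\varepsilon>0$ be small. The first arc meets $C$ only at its endpoint. Along the second, the distance from $\partial C$ increases strictly from $0$ to $\varepsilon N$. On the rest of the third arc, and on $P$, this distance exceeds $\varepsilon N$. Hence the spoke is a simple arc that meets $P$ only at its end.

Map spoke and paddle into $\mathfrak Q^2$ by each of the maps $(\rho,\vartheta)\mapsto(\rho,\delta(\vartheta+i))$, $i=0,\dots,n-1$. The images of $S$ are disjoint sectors, so we obtain an embedded tree with $n$ disjoint paddles at its ends. The union of the paddles with a thin regular neighbourhood of the tree is a closed disc. Its boundary, with the corners rounded, is a Jordan curve, which we call a *spiral wheel*.

Keep $n$ fixed, and let the rounding, the thickness and $\varepsilon$ tend to zero. The wheels converge to the closed path that visits the sectors in the order $i=0,\dots,n-1$. In each sector this path runs along the spoke with $\varepsilon=0$, once around the paddle, and back along the spoke. Its normalized area is $n\delta|P|=2\pi|P|$. By displacing the outer side of one paddle by an amount that tends to zero, we can give the approximating wheels exactly this area.

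It remains to compute the monodromy of the limit path. The sector $i=0$ contributes
$$
G=M_C(\delta)^{-N}M_P(\delta)\,M_C(\delta)^N ,
$$
and the sector $i$ contributes $J^iGJ^{-i}$, where $J=\exp(\delta E_0)$. As $J^n=-1$, the product of these contributions is
$$
M=-(J^{-1}G)^n .
$$

Now let $n\to\infty$. Since $\xi_C^2=-\frac14C^+C^-$, Lemma 4.1 and the choice of $N$ give
$$
M_C(\delta)^N\to\exp\frac{\pi\,\xi_C}{\sqrt{C^+C^-}}
=\begin{pmatrix}0&-\sqrt{C^+/C^-}\\ \sqrt{C^-/C^+}&0\end{pmatrix}.
$$
This is the half-turn announced above. Conjugating $\xi_P$ by it, we find $G=1+\delta\xi+o(\delta)$, where
$$
\xi=\tfrac12\begin{pmatrix}0&-v^+\\v^-&0\end{pmatrix},\qquad
v^+=P^-\frac{C^+}{C^-},\qquad v^-=P^+\frac{C^-}{C^+}. \tag{4.2}
$$
Hence $M\to-\exp(2\pi(\xi-E_0))$. Finally, $(\xi-E_0)^2=-\frac14(1-v^+)(1-v^-)$. Regarding $\cos\sqrt z$ as an entire function of $z$ and using Lemma 2.2, we arrive at:

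**4.2 Lemma.** *There are Jordan curves of normalized area $2\pi|P|$ for which $\tau$ is arbitrarily close to*
$$
-\cos\Big(\pi\sqrt{(1-v^+)(1-v^-)}\Big). \tag{4.3}
$$

We still have to choose $P$ and $C$. Fix $\mu>0$ and $\beta\in(0,1)$. By (4.1) there is a compact rectangle $B\subset S$, symmetric about the axis, with $B^-=\beta$. For large $R$ determine $R'$ by $|P|=\mu$. As $\operatorname{sn}(R)\to\infty$, we have $R'-R\to0$, and so
$$
P^\pm=\mu\,e^{\pm\lambda R}(1+o(1))\quad\text{as }R\to\infty .
$$

Let $C$ be a dumbbell-shaped neighbourhood of $B$, $P$ and the segment of the axis between them, so tight that $0<C^\pm-B^\pm-P^\pm<1/R$. Then $C^-\to\beta$ and $C^+/P^+\to1$. Since $v^+v^-=P^+P^-$, it follows from (4.2) that
$$
v^-\to\beta\quad\text{and}\quad v^+\to\mu^2/\beta .
$$

If $\mu<1$ we take $\beta=\mu$, and (4.3) tends to $-\cos\pi(1-\mu)=\cos\pi\mu$. If $\mu\ge1$ we let first $R\to\infty$ and then $\beta\to1$, and (4.3) tends to $-1$. In both cases the limit is $F(2\pi\mu)$. Together with Thm 3.4 this proves:

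**4.3 Thm.** *For every $a>0$, the supremum of $\tau$ over all Jordan curves of normalized area $a$ in the Euclidean or hyperbolic plane is $F(a)$. It is not attained.*

For $a<2\pi$ we have $-1<F(a)<1$, so the curves that come close to the supremum are elliptic:

**4.4 Cor.** *All Jordan curves of area $A$ have hyperbolic monodromy if and only if $A\ge2\pi\operatorname{sn}^2(\ell)$. In the Euclidean plane, every area $A\in(\pi\ell^2,2\pi\ell^2)$ is enclosed by a smooth Jordan curve with elliptic monodromy. Hence Menzin's conjecture is false.*

## 5. Menzin's conjecture for star-shaped curves

Spiral wheels are far from star-shaped, and we now show that no counterexample is star-shaped. Let $K=0$ and, after scaling, $\ell=1$. Let $\rho=\rho(\vartheta)$ be a star-shaped curve, with area $A=\frac12\int_0^{2\pi}\rho^2d\vartheta$.

We use the polar frame and transport $\psi$ back to $o$ along rays, that is, we set $(p,q)^{\rm t}:=\exp(\rho E_1)\psi$. By (2.5),
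$$
p'=\tfrac12g_+q\quad\text{and}\quad q'=-\tfrac12g_-p,
\qquad\text{where}\quad g_\pm:=(1\mp\rho)\,e^{\pm\rho}.
$$
As $g_->0$, this is the Hill equation $Lq:=-4(q'/g_-)'-g_+q=0$. Its period map is conjugate to $-M$.

We use two facts of Floquet theory, see [6, Chs 2, 3]. The lowest periodic eigenvalue of such an operator $L$ has a positive eigenfunction. If this eigenvalue is positive, then the period map of $Lq=0$ has trace greater than $2$. Thus $M$ is hyperbolic provided that
$$
I(q):=\int_0^{2\pi}\Big(\frac{4q'^2}{g_-}-g_+q^2\Big)d\vartheta>0 \tag{5.1}
$$
for every smooth, positive, $2\pi$-periodic function $q$.

To estimate $I$ we optimize pointwise in $\rho$. For a point $(q,p)$ of the half-plane $q>0$ define
$$
f(\rho):=g_-(\rho)\,p^2+g_+(\rho)\,q^2+\tfrac12(\rho^2-1)
\quad\text{and}\quad
H(q,p):=\max_{\rho\ge0}f(\rho).
$$
Then $f'=\rho\,(1-h)$, where $h(\rho):=q^2e^\rho+p^2e^{-\rho}$ is convex. The maximum is therefore attained at $\rho=0$ or at the largest root of $h=1$. The function $H$ is continuous, and it is even in $p$ and increasing in $|p|$. Moreover,
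$$
H(q,0)=\begin{cases}\frac12(1+2\log q)^2&\text{if }q\le1,\\ q^2-\frac12&\text{if }q\ge1.\end{cases} \tag{5.2}
$$

**5.1 Lemma.** *For $w\ge0$, the set $\{H\le w\}$ has area at least $\pi w/2$.*

To prove this we split the half-plane into $Z_0:=\{H=f(0)\}$ and $Z_1:=\{H>f(0)\}$. On $Z_0$ we have $H=q^2+p^2-\frac12$. If $\chi_0$ is the polar angle of $(q,p)$, then $4\,dq\,dp=2\,dH\,d\chi_0$ there.

For $Z_1$ we use the parametrization
$$
q=e^{-\rho/2}\cos\tfrac\alpha2,\qquad p=e^{\rho/2}\sin\tfrac\alpha2,
\qquad\rho>0,\quad|\alpha|\le\tfrac\pi2 . \tag{5.3}
$$
It says that $h(\rho)=1$ and $h'(\rho)=\cos\alpha\ge0$, that is, that $\rho$ is the largest root of $h=1$. Hence it is injective and covers $Z_1$. With $x:=\rho-\cos\alpha$ and $y:=\sin\alpha$ one computes
$$
f(\rho)=\tfrac12(x^2+y^2)
\quad\text{and}\quad
4\,dq\,dp=\cos\alpha\,d\rho\,d\alpha=dx\,dy .
$$
If $\chi_1$ is the polar angle of $(x,y)$, then $4\,dq\,dp=dH\,d\chi_1$ on $Z_1$.

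Let $\Theta_i$ be the $\chi_i$-measure of $Z_i\cap\{H=k^2/2\}$. It now suffices to show that $2\Theta_0+\Theta_1\ge2\pi$ for all $k>0$ with $k\ne1$.

If $k<1$, every point of the circle $x^2+y^2=k^2$ has $|x|<\cos\alpha$, so that $0<\rho<2\cos\alpha$. Then $\tanh\frac\rho2<\cos\alpha$, which means that $h(0)=\cosh\rho-\cos\alpha\sinh\rho<1$. Thus $f$ increases strictly on $[0,\rho]$, and the point belongs to $Z_1$. Hence $\Theta_1=2\pi$.

If $k>1$, consider the points (5.3) with $\rho=\cos\alpha+\sqrt{k^2-\sin^2\alpha}$, for which $f(\rho)=k^2/2$. At $\alpha=0$ we have $f(0)<\frac12<k^2/2$. At $\alpha=\frac\pi2$ the root $\rho$ is double, so $f$ decreases strictly and $f(0)>k^2/2$. Let $\alpha_*\in(0,\frac\pi2)$ be the first value with $f(0)=k^2/2$. Denote the corresponding point by $(q_*,p_*)$ and its two polar angles by $\chi_0^*,\chi_1^*\in(0,\frac\pi2)$.

The points with $|\alpha|<\alpha_*$ lie in $Z_1$, so $\Theta_1\ge2\chi_1^*$. Next, $g_-\ge g_+$, because $g_--g_+$ vanishes at $0$ and has derivative $2\rho\sinh\rho$. Moving from $(q_*,p_*)$ towards the $q$-axis along the circle $q^2+p^2=\frac12(k^2+1)$ therefore increases no value of $f$ and preserves $f(0)$. These points lie in $Z_0$, so $\Theta_0\ge2\chi_0^*$.

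At $(q_*,p_*)$ we have $h(0)>1=h(\rho)$. By convexity $h'(0)=q_*^2-p_*^2<0$, that is, $\chi_0^*>\frac\pi4$. Furthermore,
$$
\sin(\pi-2\chi_0^*)=\frac{2p_*q_*}{q_*^2+p_*^2}=\frac{2\sin\alpha_*}{k^2+1}\le\frac{\sin\alpha_*}k=\sin\chi_1^* .
$$
Hence $2\chi_0^*+\chi_1^*\ge\pi$, and $2\Theta_0+\Theta_1\ge2\pi$. This proves Lemma 5.1.

Now let $q$ be a smooth positive periodic function. By (5.2), $H(\cdot,0)$ decreases from $\infty$ to $0$ and then increases to $\infty$. After multiplying $q$ by a positive constant, we may therefore assume that its range is the interval $\{H(\cdot,0)\le w\}$ for some $w\ge0$. Over this interval the set $\{H\le w\}$ has the form $\{|p|\le b(q)\}$.

The inequalities $(2|q'|-g_-b)^2\ge0$ and $H(q,b)\le w$ give
$$
\frac{4q'^2}{g_-}-g_+q^2\;\ge\;4b\,|q'|-g_-b^2-g_+q^2\;\ge\;4b\,|q'|-w+\tfrac12(\rho^2-1).
$$
In one period, $q$ traverses its range at least twice. Thus $\int_0^{2\pi}b(q)|q'|\,d\vartheta$ is at least the area of $\{H\le w\}$, and Lemma 5.1 yields
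$$
I(q)\ge4\cdot\frac{\pi w}2-2\pi w+A-\pi=A-\pi .
$$
So (5.1) holds whenever $A>\pi$. This extends the theorem of Levi and Tabachnikov [10] from convex to star-shaped curves, and the circle of radius $\ell$ shows that the constant is sharp:

**5.2 Thm.** *A star-shaped curve in the Euclidean plane that encloses an area $A>\pi\ell^2$ has hyperbolic monodromy.*
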